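\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Xirr}{X^{\mathrm{irr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Examples of hyperbolic 3-manifolds whose inverse\\ adjoint torsions do not sum to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gang, Kim, and Yoon conjectured that for a one-cusped hyperbolic 3-manifold, the reciprocals of the adjoint Reidemeister torsions of the irreducible $\SL(2,\C)$ characters with a given peripheral trace add up to zero. This paper disproves the conjecture. For the census manifold m137 the sum is $\pm1$, and for its cyclic covers the sum is a polynomial of arbitrarily large degree. The analogous statement for closed manifolds also fails. In every case the sum is a residue at ideal points of the character variety.
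\end{abstract}

\section{Introduction}

Let $M$ be a compact orientable 3-manifold whose boundary is a torus, and let $\Xirr(M)$ be the set of characters of irreducible representations of $\pi_1(M)$ into $\SL(2,\C)$. Ideal points of curves of characters give incompressible surfaces \cite{CS}, and they constrain the algebraic functions which live on these curves. The best known constraint is that the limiting eigenvalue of a boundary slope is a root of unity \cite{CCGLS}. Another concerns the adjoint Reidemeister torsion $\Tor_\gamma$, which Porti \cite{Porti} attached to each slope $\gamma$. Set
\[
S(M,\gamma;z)=\sum_{\chi\in\Xirr(M),\ \chi(\gamma)=z}\frac{1}{\Tor_\gamma(\chi)} .
\]
Arguing from the physics of M5-branes, Gang, Kim, and Yoon \cite{GKY} made the following prediction. By the residue theorem, it is largely a statement about how fast the torsion grows at ideal points.

\begin{conjecture}
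Suppose that the interior of $M$ is hyperbolic and that every component of $\Xirr(M)$ has dimension one. Then $S(M,\gamma;z)=0$ for every slope $\gamma$ and generic $z$.
\end{conjecture}

They proved this for the figure-eight knot. Yoon proved it for hyperbolic twist knots \cite{Yoon1}, and for hyperbolic two-bridge knots with $\gamma$ the meridian \cite{Yoon2}. Tran and Yamaguchi \cite{TY} treated a family of punctured torus bundles, and Porti and Yoon \cite{PY} gave a version for connected sums of knots. The same vanishing has been conjectured for closed hyperbolic manifolds with finitely many irreducible characters, and Wakijo \cite{Wakijo} verified it for some Dehn fillings. I will show that the conjecture is false in both the cusped and the closed case.

The examples come from m137, a hyperbolic knot complement in $S^2\times S^1$. This is the manifold in which Dunfield \cite{Dunfield} found an ideal point whose root of unity is not $\pm1$. From now on $M$ denotes m137, and $(\alpha,\beta)$ is the peripheral basis given in Section~\ref{manifold}. The slope $\alpha$ is the meridian of the knot, and $\beta$ generates $H_1(M)=\Z$. ``Generic $z$'' means all but finitely many $z$.

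\begin{theorem}\label{main}
The set $\Xirr(M)$ is an irreducible curve. For every slope $\gamma\neq\pm\alpha$ and generic $z$, we have $S(M,\gamma;z)=\pm1$.
\end{theorem}

The sum need not be constant, nor have integer coefficients.

\begin{theorem}\label{covers}
Let $n$ be odd, and let $M_n$ be the $n$-fold cyclic cover of $M$. Then $M_n$ has one cusp, and every component of $\Xirr(M_n)$ has dimension one. If $\gamma$ is a slope of $M_n$ which meets $\alpha$ once, then for generic $z$ the sum $S(M_n,\gamma;z)$ is given by a polynomial in $z$ of degree $2n-2$, with leading coefficient
\[
\pm\binom{n}{(n-1)/2}\left(\frac{27}{8}\right)^{n-1}.
\]
\end{theorem}

\begin{theorem}\label{closed}
Let $N_k$ be the Dehn filling of $M$ along $(3k+1)\alpha+3\beta$. For all integers $k$ outside a set of density zero, $N_k$ is hyperbolic and has finitely many irreducible characters. Each of these is acyclic for the adjoint representation, and
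\[
\sum_{\chi\in\Xirr(N_k)}\frac1{\Tor(N_k,\chi)}=\pm1 .
\]
\end{theorem}

Section~\ref{background} collects what I need about torsion, and Section~\ref{heuristic} explains why m137 is a natural place to look. In Section~\ref{manifold}, I compute the character variety, the torsion, and the peripheral eigenvalues of each $M_n$. Theorems~\ref{main} and~\ref{covers} are proved in Section~\ref{sums}, and Theorem~\ref{closed} in Section~\ref{fillings}. All of the computations can be done by hand. None of the examples is the exterior of a knot in $S^3$, and I have not settled the conjecture for such knots.

\section{Background}\label{background}

The basic reference is \cite{Porti}; signs are fixed by a homology orientation as in \cite{Dubois}. Let $W$ be a compact orientable 3-manifold with torus boundary. Let $\rho$ be an irreducible representation of $\pi_1(W)$ with character $\chi$, and suppose that some peripheral element has trace different from $\pm2$. Choose a common eigenvector of the peripheral subgroup, and write $\lambda_\gamma$ for the eigenvalue of a peripheral element $\gamma$ on it.

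A class in $H^1(W;\Ad\rho)$ is a first order deformation of $\rho$, so $d\log\lambda_\gamma$ is a linear form on this space. The character is \emph{$\gamma$-regular} if the space has dimension one and the form is non-zero. In that case $\Tor_\gamma(\chi)\in\C^*$ is defined. I will use three facts about it. In each, the sign $\pm$ is independent of the character.

\begin{itemize}
\item[(T1)] (Porti \cite{Porti}.) If $\chi$ is regular for both $\gamma$ and $\delta$, then
\[
\Tor_\gamma=\frac{d\log\lambda_\gamma}{d\log\lambda_\delta}\,\Tor_\delta .
\]

\item[(T2)] (Yamaguchi \cite{Yamaguchi}.) Let $W$ be the exterior of a knot in an integral homology sphere, with null-homologous slope $\alpha$ and abelianization $\phi\colon\pi_1(W)\to\Z$. Let $\mathcal T(T)$ be the torsion of $W$ with coefficients in $\sltwo\otimes\C(T)$, where $g$ acts by $T^{\phi(g)}\Ad\rho(g)$. It is defined up to a power of $T$. If $\chi$ is $\alpha$-regular, then
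\[
\Tor_\alpha(\chi)=\pm\lim_{T\to1}\frac{\mathcal T(T)}{T-1}.
\]

\item[(T3)] (Porti \cite{Porti}.) Let $(\gamma,\gamma')$ be a peripheral basis. Suppose that $\chi$ is $\gamma$-regular and $\rho(\gamma)=I$. Then $\Ad\rho$ is acyclic on the Dehn filling $W(\gamma)$, and
\[
\Tor(W(\gamma),\chi)=\pm\frac{\Tor_\gamma(\chi)}{(\lambda_{\gamma'}-\lambda_{\gamma'}^{-1})^2}.
\]
\end{itemize}

Some authors call the reciprocal of this invariant the torsion. My convention is that of \cite{GKY}: for a fibered manifold, $\mathcal T$ is the characteristic polynomial of the monodromy acting on the twisted cohomology of the fiber.

I also need the torsion of a free group $F=\langle a,b\rangle$. Its character variety is $\C^3$, with coordinates $\tr a$, $\tr b$, and $\tr ab$, and
\begin{equation}\label{commutator}
\tr[a,b]=(\tr a)^2+(\tr b)^2+(\tr ab)^2-\tr a\,\tr b\,\tr ab-2 .
\end{equation}
A representation of $F$ is reducible exactly when $\tr[a,b]=2$. For an irreducible representation, the cochain complex $\sltwo\to\sltwo^2$ is injective, and its cokernel $H^1(F;\Ad\rho)$ is the tangent space to $\C^3$. A fixed volume form on $\sltwo$ therefore induces one on this tangent space. The next lemma is due to Heusener and Porti \cite{HP}. I include a short proof.

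\begin{lemma}\label{volume}
The induced volume form is $c\; d\tr a\wedge d\tr b\wedge d\tr ab$, where $c\ne0$ does not depend on the representation.
\end{lemma}

\begin{proof}
On $\SL(2,\C)^2$, let $\nu$ be the contraction of the invariant volume form with the three vector fields which generate conjugation. Let $\theta$ be the pullback of $d\tr a\wedge d\tr b\wedge d\tr ab$. We must show that $\theta$ is a non-zero constant multiple of $\nu$.

Both are regular 3-forms annihilated by the three vector fields. The form $\nu$ vanishes only on the commuting pairs, which have codimension two. So $\theta=f\nu$ for a regular function $f$ on $\SL(2,\C)^2$, and $f$ is non-zero at irreducible pairs. The reducible pairs form an irreducible hypersurface. On the slice
\[
a=\begin{pmatrix}u&1\\0&1/u\end{pmatrix},\qquad b=\begin{pmatrix}v&0\\r&1/v\end{pmatrix}
\]
we have $\theta=(1-u^{-2})(1-v^{-2})\,du\wedge dv\wedge dr$. Taking $r=0$ shows that $f$ does not vanish identically on that hypersurface. Hence $f$ has no zeros, and a nowhere vanishing regular function on $\SL(2,\C)^2$ is constant.
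\end{proof}

\section{Heuristic method}\label{heuristic}

Nothing in this section is used in the proofs. By (T1), the 1-form
\[
\omega=\frac{d\log\lambda_\gamma}{\Tor_\gamma}
\]
does not depend on $\gamma$. If $z=w+1/w$, the terms of $S(W,\gamma;z)$ are the residues of $w\,\omega/(\lambda_\gamma-w)$ at the points where $\lambda_\gamma=w$. So the sum vanishes if $\omega$ is holomorphic on the compactified curve of characters with a chosen eigenvalue. The idea of evaluating the sum by a residue theorem is from \cite{GKY,Yoon1}.

B\'enard \cite{Benard} relates the order of the torsion form at an ideal point to the Euler characteristic of an associated surface, under non-degeneracy hypotheses on the limiting representation. This suggests looking for a pole of $\omega$ at an ideal point where the surface is very simple and the limit is very degenerate. The manifold m137 contains a thrice punctured sphere, and it turns out to have an ideal point at which the character of the complement of this surface tends to the trivial one. There $\omega$ has a simple pole.

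\section{The manifold m137 and its cyclic covers}\label{manifold}

By \cite[Sec.~6]{Dunfield},
\[
\pi_1(M)=\langle a,b\mid a^3b^2a^{-1}b^{-3}a^{-1}b^2\rangle ,
\]
the elements $a^{-1}b^{-1}$ and $a^{-1}b^2a^4b^2$ form a peripheral basis, and the first of them is the meridian. Let $\alpha=ba$ be the inverse of the first, and let $\beta$ be the second. Put $x_i=b^i\alpha b^{-i}$. On substituting $a=b^{-1}x_0$, the relator becomes $x_{-1}x_{-2}x_{-3}x_{-1}^{-1}x_{-3}^{-1}$. So $\pi_1(M)$ is generated by $b$ and $x_0$ subject to
\begin{equation}\label{relation}
x_{i+2}\,x_{i+1}\,x_i=x_i\,x_{i+2},
\end{equation}
and the same substitution gives $\beta=x_2x_{-1}b$. There are three useful ways to read (\ref{relation}):
\begin{equation}\label{three}
x_{i+1}=x_{i+2}^{-1}x_ix_{i+2}x_i^{-1},\qquad
x_{i+1}x_i=x_{i+2}^{-1}x_ix_{i+2},\qquad
x_{i+2}x_{i+1}=x_ix_{i+2}x_i^{-1}.
\end{equation}

Fix an odd number $n\ge1$; the case $n=1$ is $M$ itself. The group $\pi_1(M_n)$ is generated by the $x_i$ and $t=b^n$, subject to (\ref{relation}) and $tx_it^{-1}=x_{i+n}$. Since $\beta$ generates $H_1(M)$, the cover $M_n$ has one cusp, with peripheral basis $(\alpha,\beta^n)$. Each $x_i$ is a commutator, so $H_1(M_n)=\Z$. Thus $M_n$ is the exterior of a knot in a homology sphere, with null-homologous slope $\alpha$.

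Set
\[
G_i=\langle x_i,x_{i+2}\rangle,\qquad H_i=\langle x_i,x_{i+1}\rangle .
\]
The presentation shows that $\pi_1(M_n)$ is the fundamental group of a circular graph of groups, with vertex groups $G_0,\dots,G_{n-1}$ and edge groups $H_0,\dots,H_{n-1}$. All of these groups are free of rank two, and $G_i$ contains $H_i$ and $H_{i+1}$. By (\ref{three}), the element $x_{i+2}x_{i-1}$ conjugates $x_{i+1}$ to $x_i$. Hence all of the $x_i$ and all of the products $x_{i+1}x_i$ are conjugate to $\alpha$ in $\pi_1(M_n)$.

For a representation of $\pi_1(M_n)$, put
\[
s=\tr\alpha,\qquad y_i=2\tr(x_ix_{i+2})-s^2 .
\]
Since $x_{i+1}$ is the commutator of $x_{i+2}^{-1}$ and $x_i$, and has trace $s$, equation (\ref{commutator}) gives
\begin{equation}\label{curve}
y_i^2=D,\qquad\text{where}\quad D=(s-2)(s^3+2s^2-4s-4).
\end{equation}
The cubic factor is irreducible over $\mathbb Q$ and has a root less than $-2$. The character variety of m137 was computed, in other coordinates, by Gao \cite{Gao}.

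\begin{proposition}\label{variety}
The map $\chi\mapsto(s,y_0,\dots,y_{n-1})$ is two-to-one from $\Xirr(M_n)$ onto the set of solutions of {\rm(\ref{curve})} with $s\neq2,-1$. The two characters in a fiber differ by changing the sign of $t$. Every component of $\Xirr(M_n)$ has dimension one.
\end{proposition}

\begin{proof}
The restriction of a representation to $H_i$ has traces $(s,s,s)$. By (\ref{commutator}), it is reducible exactly when $(s-2)^2(s+1)=0$. The restriction to $G_i$ has commutator trace $s$, so it is reducible exactly when $s=2$.

Suppose $s=2$. Then $x_i$ and $x_{i+2}$ act as unipotent matrices with a common eigenvector, so they commute. Hence $x_{i+1}$ acts trivially for every $i$, and the representation is abelian.

Suppose $s=-1$. Choose a common eigenvector $\xi_i$ of $x_i$ and $x_{i+1}$ for each $i$, with $\xi_{i+n}=t\xi_i$. The eigenvalues of $x_i$, $x_{i+1}$, and $x_{i+1}x_i$ on $\xi_i$ are all primitive cube roots of unity. So the first two are equal; call their value $\zeta_i$. If $\zeta_i=\zeta_{i+1}$, then $\xi_i$ and $\xi_{i+1}$ are proportional, being eigenvectors of $x_{i+1}$ with the same eigenvalue. This would make $G_i$ act reducibly. Hence $\zeta_{i+1}=\zeta_i^{-1}$ for all $i$. As $\zeta_n=\zeta_0$ and $n$ is odd, this case does not occur.

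Now take a solution of (\ref{curve}) with $s\ne2,-1$. It determines an irreducible representation of each $G_i$ up to conjugacy. The restrictions of these to the edge groups are irreducible and have the same character. So they glue to a representation of $\pi_1(M_n)$, which is unique up to conjugacy and the sign of $t$. The two signs give non-conjugate representations, since the centralizer of the image of $H_0$ is $\{\pm I\}$.

Finally, the gluing can be done continuously in the parameters. So $\Xirr(M_n)$ has no isolated points, and $s$ has finite fibers on it. This gives the last claim.
\end{proof}

Next I compute the torsion by cutting along the $H_i$. Wong and Yang \cite{WY} computed torsions of other manifolds by cutting along thrice punctured spheres in a similar way.

\begin{proposition}\label{torsion}
A character in $\Xirr(M_n)$ with $s\ne-2$ and $D\neq0$ is $\alpha$-regular. There is a sign, independent of the character, such that
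\[
\Tor_\alpha=\pm\, y_0y_1\cdots y_{n-1}.
\]
\end{proposition}

\begin{proof}
Let $K$ be the graph of spaces built from a two-petalled rose for each $G_i$ and each $H_i$. It is aspherical, and hence homotopy equivalent to $M_n$. The equivalence is simple because the Whitehead group of a Haken manifold vanishes \cite{Waldhausen}. So $\mathcal T(T)$ can be computed on $K$.

Up to a shift, the cochain complex of $K$ is the mapping cone of a map $\bigoplus C^*(G_i)\to\bigoplus C^*(H_i)$. This map is the difference of the two restrictions, with a factor $T$ on the restriction from $G_{n-1}$ to $H_n=tH_0t^{-1}$. All of these free groups act irreducibly, so they have cohomology only in degree one. By multiplicativity of torsion, $\mathcal T(T)$ is the determinant of the induced map
\begin{equation}\label{MV}
\bigoplus_{i=0}^{n-1}H^1(G_i;\Ad\rho)\longrightarrow\bigoplus_{i=0}^{n-1}H^1(H_i;\Ad\rho),
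\end{equation}
up to a power of $T$ and a sign which does not depend on $\rho$. The determinant is taken with respect to the volume forms of Lemma~\ref{volume}. The constant $c$ occurs $n$ times on each side, and so cancels.

On the character variety of the free group $G_i$, consider the functions
\[
u=\tr x_i,\qquad v=\tr x_{i+2},\qquad \kappa=\tr x_{i+1}.
\]
By (\ref{commutator}), at our character
\[
du\wedge dv\wedge d\kappa=y_i\;du\wedge dv\wedge d\tr(x_ix_{i+2}).
\]
By (\ref{three}), in trace coordinates the restriction to $H_i$ is $(u,\kappa,u)$ and the restriction to $H_{i+1}$ is $(\kappa,v,v)$. In the local coordinates $(u,v,\kappa)$, these have derivatives
\[
E_-=\begin{pmatrix}1&0&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
E_+=\begin{pmatrix}0&0&1\\0&1&0\\0&1&0\end{pmatrix},
\qquad\text{and}\qquad \det(\eta E_+-E_-)=\eta(\eta-1).
\]
The matrix of (\ref{MV}) is block cyclic, and it splits into the blocks $\pm(\eta E_+-E_-)$ with $\eta^n=T$. Therefore, up to a power of $T$,
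\[
\mathcal T(T)=\pm\,y_0\cdots y_{n-1}\prod_{\eta^n=T}\eta(\eta-1)=\pm\,y_0\cdots y_{n-1}\,T(T-1).
\]

At $T=1$, the kernel of (\ref{MV}) is $H^1(M_n;\Ad\rho)$. Only the block with $\eta=1$ is singular, and its kernel is spanned by $(1,1,1)$. So this cohomology group has dimension one, and $ds$ is non-zero on it. Since $s\ne\pm2$, the character is $\alpha$-regular. Now apply (T2).
\end{proof}

It remains to find the eigenvalue of $\beta^n$. Write $s=m+1/m$, so that $m=\lambda_\alpha$, and let $l=\lambda_{\beta^n}$. The condition $s\neq2,-1$ becomes $m^3\ne1$. Let $C$ be the smooth projective model of the curve $y^2=D$ in the variables $(m,y)$. It is irreducible, since $D$ has simple zeros as a function of $m$. Put $\delta=m-1/m$, and define $r$ by $y=2r+\delta^2$. The equation of $C$ becomes
\begin{equation}\label{req}
r(r+\delta^2)=\frac{(m-1)^2}{m}.
\end{equation}

\begin{proposition}\label{eigenvalue}
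We have $l^2=\prod_{i=0}^{n-1}h(m,y_i)$, where $h$ is the rational function on $C$ given by
\begin{equation}\label{hformula}
h=\frac{m\,(m^3-m^2-r)^3\,(m^2-1+r)}{(m^3-1)^3\;r\,(rm-m+1)}.
\end{equation}
The two characters in a fiber of Proposition~{\rm\ref{variety}} have opposite values of $l$.
\end{proposition}

\begin{proof}
The last claim holds because $t$ has exponent sum one in $\beta^n$. For the formula, we may assume that $m$ is generic.

All of the pairs $(x_i,x_{i+1})$ are irreducible with the same character, so they are conjugate to each other. Choose eigenvectors $\xi_0,\eta_0,\theta_0$ of $x_0$, $x_1$, $x_1x_0$ with eigenvalue $m$. Transport them by conjugating matrices in $\SL(2,\C)$ to eigenvectors $\xi_i,\eta_i,\theta_i$ of $x_i$, $x_{i+1}$, $x_{i+1}x_i$. We can do this so that $t$ raises indices by $n$. By (\ref{three}), there are scalars, periodic in $i$, with
\[
\xi_{i+1}=A_i\,\eta_i,\qquad x_i\,\eta_{i+1}=B_i\,\theta_{i+1},\qquad x_{i+2}\,\theta_i=C_i\,\xi_i .
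\]
Hence $x_{i+2}x_{i-1}\,\xi_{i+1}=A_iB_{i-1}C_i\,\xi_i$. Since
\[
\beta^n=(x_2x_{-1})(x_3x_0)\cdots(x_{n+1}x_{n-2})\,t,
\]
we get $l=\prod_i A_iB_iC_i$.

The product $A_iB_iC_i$ does not change when the three initial eigenvectors are rescaled. The conjugating matrices are unique up to sign. So $(A_iB_iC_i)^2$ depends only on $m$ and the restriction of the character to $G_i$, and I will compute it there. Let $r$ correspond to $y_i$. After conjugating,
\[
x_i=\begin{pmatrix}m&1\\0&1/m\end{pmatrix},\qquad
x_{i+2}=\begin{pmatrix}m&0\\r&1/m\end{pmatrix}.
\]
The first row of $x_{i+1}$ is then $\bigl(1+r/m^2,\ (1-m^2-r)/m\bigr)$. We have the following eigenvectors with eigenvalue $m$:
\[
\begin{array}{ll}
e_1=(1,0) &\text{for } x_i,\\[2pt]
e_2=f_1=\bigl((1-m^2-r)/m,\ m-1-r/m^2\bigr) &\text{for } x_{i+1},\\[2pt]
e_3=x_{i+2}^{-1}e_1=(1/m,\,-r) &\text{for } x_{i+1}x_i,\\[2pt]
f_2=(\delta,r) &\text{for } x_{i+2},\\[2pt]
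f_3=x_if_2=(m^2-1+r,\ r/m) &\text{for } x_{i+2}x_{i+1}.
\end{array}
\]
Take $(\xi_i,\eta_i,\theta_i)=(e_1,e_2,e_3)$, and write $(\xi_{i+1},\eta_{i+1},\theta_{i+1})=(c_1f_1,c_2f_2,c_3f_3)$. Then $A_i=c_1$, $B_i=c_2/c_3$, and $C_i=1$. The two triples differ by a matrix of determinant one, so
\[
c_jc_k=\frac{\det(e_j,e_k)}{\det(f_j,f_k)}\qquad(j\neq k).
\]
Using (\ref{req}), these determinants are
\begin{align*}
\det(e_1,e_2)&=\frac{m^3-m^2-r}{m^2}, & \det(f_1,f_2)&=-\frac{(m-1)^2(m^2+m+1)}{m^2},\\
\det(e_1,e_3)&=-r, & \det(f_1,f_3)&=-(m-1)(m^2-1+r),\\
\det(e_2,e_3)&=\frac{rm-m+1}{m^2}, & \det(f_2,f_3)&=-\frac{(m-1)^2}{m}.
\end{align*}
Substituting them into
\[
(A_iB_iC_i)^2=\frac{(c_1c_2)^3}{(c_1c_3)(c_2c_3)}
\]
gives (\ref{hformula}).
\end{proof}

As a check, at $m=-1$ we have $r=\pm2i$, and (\ref{hformula}) gives $h=1$. This is as it should be, since the peripheral subgroup is parabolic there. I will need three properties of $h$.

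\begin{itemize}
\item[(H1)] \emph{The function $h$ is finite and non-zero wherever $m\in\C^*$ and $m^3\neq1$.} Near such a point of $C$, the representations of $\pi_1(M)$ can be chosen to vary holomorphically, with $\alpha=x_0$ upper triangular as above. Then $h$ is the square of a diagonal entry of the upper triangular matrix $\beta$. Also, replacing $m$ by $1/m$ amounts to choosing the other eigenvector, so
\begin{equation}\label{flip}
h(1/m,y)=1/h(m,y).
\end{equation}

\item[(H2)] \emph{Over $m=1$ there are two holomorphic branches $y=\pm y_+(m)$, where $y_+\sim2(m-1)$, and}
\[
h(m,y_+)\sim-\frac{27}{4}\,(m-1),\qquad h(m,-y_+)\sim\frac{4}{27}\,(m-1)^{-1}.
\]
Here $\sim$ means that the ratio tends to $1$ as $m\to1$. The first assertion holds because $D\sim4(m-1)^2$. On the branch $-y_+$ we have $r\sim-(m-1)$. So the numerator of (\ref{hformula}) is asymptotic to $8(m-1)^4$, and the denominator to $54(m-1)^5$. The estimate on the other branch follows from (\ref{flip}).

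\item[(H3)] \emph{At each of the four points where $m$ is a primitive cube root of unity, $h$ has a zero or a pole.} If $m=\zeta$ is such a root, then $r=2+\zeta^{\pm1}$. For $r=2+\zeta^{-1}$, the only factor in (\ref{hformula}) which vanishes is $m^3-1$. This gives two poles, and (\ref{flip}) gives zeros at the other two points.
\end{itemize}

\section{The sums for $M$ and $M_n$}\label{sums}

I now prove Theorems~\ref{main} and~\ref{covers}. The statements about dimension are in Proposition~\ref{variety}. By (H2), the function $h$ is not a square on $C$. So the curve $l^2=h$ is irreducible, and hence so is $\Xirr(M)$.

Let $\gamma=\alpha^p(\beta^n)^q$ be a slope of $M_n$ with $q\ne0$. Reversing $\gamma$ changes only the sign of the sum, so assume $q>0$. Ignore the global sign in Proposition~\ref{torsion}. By (T1),
\begin{equation}\label{summand}
\frac1{\Tor_\gamma}=\frac{1}{y_0\cdots y_{n-1}}\,\frac{d\log m}{d\log\lambda_\gamma},\qquad\text{where}\quad \lambda_\gamma=m^pl^q .
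\end{equation}

Consider the curve of tuples $(m,y_0,\dots,y_{n-1},l)$ with $y_i^2=D$ and $l^2=\prod h(m,y_i)$. Its branches near $m=1$ are given by $y_i=\epsilon_iy_+$ for $\epsilon\in\{\pm1\}^n$. Put $k=\sum\epsilon_i$, which is odd. By (H2),
\begin{equation}\label{branch}
y_0\cdots y_{n-1}\sim(-1)^{(n-k)/2}\,2^n(m-1)^n,\qquad
l^2\sim(-1)^{(n+k)/2}\left(\frac{27}{4}\right)^{k}(m-1)^k .
\end{equation}
In particular, $\lambda_\gamma$ is non-constant on every component of this curve.

Choose $w\neq0,\pm1$ outside a finite set, so that on the normalized projective curve every solution of $\lambda_\gamma=w$ is simple and satisfies
\[
m\notin\{0,\infty,-1\},\qquad m^3\ne1,\qquad D\neq0 .
\]
Let $z=w+1/w$. A character with $\chi(\gamma)=z$ has exactly one peripheral eigenline on which $\gamma$ acts by $w$. So these characters correspond bijectively to the solutions of $\lambda_\gamma=w$, and all of them are $\gamma$-regular. Define
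\[
\Phi(m)=\sum\frac{1}{y_0\cdots y_{n-1}}\cdot\frac{w}{w-m^pl^q},
\]
where the sum is over the $2^{n+1}$ choices of $(y_0,\dots,y_{n-1},l)$ above $m$. This is a rational function of $m$. I claim that
\begin{equation}\label{residue}
S(M_n,\gamma;z)=\Res_{m=1}\ \Phi(m)\,\frac{dm}{m}.
\end{equation}
To prove this, I go through the other possible poles of $\Phi\,dm/m$ on the Riemann sphere.

\begin{enumerate}
\item By (\ref{summand}), each solution of $\lambda_\gamma=w$ contributes the residue $-1/\Tor_\gamma$.

\item As $m$ tends to $0$ or $\infty$, each $y_i$ tends to infinity, and $w/(w-\lambda_\gamma)$ stays bounded. So $\Phi$ vanishes at these two points, and $\Phi\,dm/m$ has no pole there.

\item Let $m_0\neq1$ be a zero of $D$. Then $y$ is a local coordinate on $C$ above $m_0$. By (H1), $h$ is a non-vanishing holomorphic function of $y$ there. So the sum of $w/(w-m^pl^q)$ over the two values of $l$ is a holomorphic function $g(m,y_0,\dots,y_{n-1})$ of $n+1$ independent variables near $(m_0,0,\dots,0)$. We have
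\[
\Phi(m)=\frac1{y^n}\sum_{\epsilon}\epsilon_0\cdots\epsilon_{n-1}\;g(m,\epsilon_0y,\dots,\epsilon_{n-1}y).
\]
The only monomials of $g$ which survive this alternating sum are those of odd degree in every $y_i$. So $\Phi$ is bounded near $m_0$, and has no pole there.

\item Near any other $m_0\neq1$, including the primitive cube roots of unity, the $y_i$ are bounded away from zero. So the only poles are those counted in the first item.
\end{enumerate}
The residue theorem now gives (\ref{residue}).

To evaluate the residue, expand each term of $\Phi$ near $m=1$. By (\ref{branch}), $\lambda_\gamma$ tends to $0$ if $k>0$ and to $\infty$ if $k<0$. Summing over the two values of $l$ removes the odd powers of $l$. Thus the contribution of $\epsilon$ to $\Phi$ is
\begin{equation}\label{expansion}
\frac{2}{y_0\cdots y_{n-1}}\sum_{\substack{j\ge0\\ qj\text{ even}}}\lambda_\gamma^{\,j}\,w^{-j}\quad\text{if }k>0,
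\qquad\qquad
\frac{-2}{y_0\cdots y_{n-1}}\sum_{\substack{j\ge1\\ qj\text{ even}}}\lambda_\gamma^{-j}\,w^{j}\quad\text{if }k<0 .
\end{equation}
The term with index $j$ has order $|k|qj/2-n$ at $m=1$. So it can have a residue only if
\begin{equation}\label{range}
|k|\,q\,j\le 2n-2 .
\end{equation}
Therefore (\ref{residue}) is a Laurent polynomial in $w$ with exponents between $-(2n-2)$ and $2n-2$. It depends only on $z$, so it is a polynomial in $z$ of degree at most $2n-2$.

Suppose $n=1$. Then (\ref{range}) forces $j=0$, and hence $k=1$. So
\[
S(M,\gamma;z)=\Res_{m=1}\frac{2\,dm}{m\,y_+}=1 ,
\]
which proves Theorem~\ref{main}.

Now let $n$ be any odd number, and suppose $q=1$. The coefficient of $w^{-(2n-2)}$ comes only from the $\epsilon$ with $k=1$, and there are $\binom{n}{(n-1)/2}$ of these. By (\ref{branch}) and (\ref{expansion}), each contributes
\[
2\cdot(-1)^{(n-1)/2}\,2^{-n}\left(\frac{27}{4}\right)^{n-1}=(-1)^{(n-1)/2}\left(\frac{27}{8}\right)^{n-1}.
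\]
This proves Theorem~\ref{covers}.

\begin{remark}
The ideal points of $\Xirr(M)$ whose root of unity is not $\pm1$, found in \cite{Dunfield}, are those in (H3). They contribute nothing to the sum. The entire sum comes from $m=1$, where the root of unity is $1$ and the character of $G_0$ tends to the trivial character.
\end{remark}

\begin{remark}
For the slope $\alpha$, the sum is zero on every $M_n$, since changing the sign of $y_0$ changes the sign of $\Tor_\alpha$. So vanishing for one slope does not imply vanishing for the others.
\end{remark}

\begin{remark}
For $n=3$, the leading coefficient in Theorem~\ref{covers} is $\pm2187/64$. In general its denominator grows exponentially with $n$. So no fixed renormalization of the torsion makes all of these sums into polynomials with integer coefficients.
\end{remark}

\begin{remark}
Filling $M_n$ along its null-homologous slope gives a manifold with infinite cyclic fundamental group. By Gabai's theorem \cite{Gabai}, $M_n$ is therefore not the exterior of a knot in $S^3$. Does the conjecture hold for hyperbolic knots in $S^3$?
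\end{remark}

\section{Closed manifolds}\label{fillings}

In this section $n=1$, and $k$ is the integer in Theorem~\ref{closed}. Let $Z$ be the smooth projective model of the curve $l^2=h$ over $C$, and let
\[
\omega=\frac{dm}{m\,y}.
\]
On $C$, this form is holomorphic at the simple zeros of $D$ and at the points where $m$ is $0$ or $\infty$. So its only poles lie over $m=1$. By (H2), there are two points of $Z$ over $m=1$, and $Z\to C$ is branched at both. At one of them, $P_0$, the function $l$ vanishes, and $\omega$ has a simple pole with residue $1$. At the other, $P_\infty$, both $l$ and $\omega$ have simple poles.

Set $\gamma'=k\alpha+\beta$ and $\gamma=\alpha+3\gamma'$. Then $N_k=M(\gamma)$, and $(\gamma,\gamma')$ is a peripheral basis. Put
\[
x=\lambda_{\gamma'}=m^kl,\qquad\text{so that}\qquad \lambda_\gamma=mx^3 .
\]
Call a point of $Z$ \emph{ideal} if $m\in\{0,\infty\}$ or $m^3=1$. By (H1), (H2), and (H3), these are exactly the points where $m$ or $l$ has a zero or a pole. For large $|k|$, at each ideal point the three functions $x$, $mx$, and $mx^3$ either all vanish or all have poles.

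\begin{lemma}\label{transverse}
For all $k$ outside a set of density zero, every solution of $\lambda_\gamma=1$ on $Z$ is simple and has $y\neq0$.
\end{lemma}

\begin{proof}
Suppose that $Q_k$ is a solution which is multiple or has $y=0$, for a sequence of $k$ with $|k|\to\infty$. Pass to a subsequence so that $Q_k\to Q$. At a multiple solution,
\begin{equation}\label{tangent}
(3k+1)\,d\log m+3\,d\log l=0 .
\end{equation}
The ratio $d\log l/d\log m$ is bounded near every point of $Z$, except possibly those with $m^3=1$ or $y=0$. So $Q$ is one of these.

Suppose $m(Q)^3=1$. For large $|k|$ we have $Q_k\neq Q$, and (\ref{tangent}) holds at $Q_k$. Since $d\log l$ has a simple pole at $Q$, equation (\ref{tangent}) shows that $(3k+1)\log\bigl(m(Q_k)/m(Q)\bigr)$ is bounded. Hence $|m(Q_k)|^{3k+1}$ is bounded above and bounded away from zero. But $l(Q_k)$ tends to $0$ or $\infty$, which contradicts $\lambda_\gamma(Q_k)=1$.

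So $Q$ is a non-ideal point with $y=0$. There $y$ is a local coordinate, $\log(m/m(Q))$ has a double zero, and $d\log l$ is holomorphic. Either $Q_k=Q$ or (\ref{tangent}) holds at $Q_k$, and in both cases $y(Q_k)=O(1/|k|)$. It follows that $(3k+1)\log\bigl(m(Q_k)/m(Q)\bigr)\to0$, and so
\[
m(Q)^{3k+1}\,l(Q)^3\to1 .
\]

Thus, for every $\varepsilon>0$, all but finitely many exceptional $k$ satisfy
\[
\bigl|m(Q)^{3k+1}l(Q)^3-1\bigr|<\varepsilon
\]
for one of the finitely many non-ideal points $Q$ with $y=0$. The number $m(Q)$ is not a root of unity, because $m(Q)+1/m(Q)$ has a Galois conjugate less than $-2$. If $|m(Q)|\neq1$, the inequality holds for only finitely many $k$ when $\varepsilon<1$. If $|m(Q)|=1$, then by Weyl's equidistribution theorem it holds on a set of density $O(\varepsilon)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Take $k$ as in Lemma~\ref{transverse}, with $|k|$ large. Then $N_k$ is hyperbolic by Thurston's Dehn surgery theorem.

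There are finitely many characters in $\Xirr(M)$ with $s=-2$. At each of them $\alpha$ is a non-central parabolic, so at most one slope is sent to $I$. We may therefore assume that none of them descends to $N_k$. Then the irreducible characters of $N_k$ correspond to the points of $Z$ with $\lambda_\gamma=1$ and $m\neq-1$. Each character gives two such points, one for each peripheral eigenline. By Proposition~\ref{torsion} and Lemma~\ref{transverse}, these characters are $\gamma$-regular. So they are acyclic on $N_k$ by (T3). By (T1), (T3), and Proposition~\ref{torsion}, up to a global sign
\begin{equation}\label{closedterm}
\frac1{\Tor(N_k,\chi)}=(x-x^{-1})^2\,\frac{\omega}{d\log\lambda_\gamma}.
\end{equation}

Consider the meromorphic form on $Z$
\[
\Theta=\frac{x^2-2+mx}{1-mx^3}\;\omega .
\]
At a solution of $mx^3=1$ we have $mx=x^{-2}$, so the numerator is $(x-x^{-1})^2$. If $m\ne-1$, the residue of $\Theta$ there is the negative of (\ref{closedterm}). If $m=-1$, then $x=\pm1$, and the residue is zero.

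At an ideal point, the coefficient of $\omega$ in $\Theta$ takes the value $-2$ if $x$ vanishes, and the value $0$ if $x$ has a pole. So the only ideal point at which $\Theta$ has a pole is $P_0$, and the residue there is $-2$. The residue theorem gives
\[
-2\sum_{\chi\in\Xirr(N_k)}\frac1{\Tor(N_k,\chi)}-2=0 ,
\]
up to the global sign in (\ref{closedterm}). This proves the theorem.
\end{proof}

\end{document}
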